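\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\hgd}{hgd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[An elementary bound for the local dimension]
{An elementary proof that the local dimension of a finite group is at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $G$ a finite group. K\"onig and Neftin proved that a single $G$-extension of transcendence degree $2$ over $K$ specializes to all $G$-extensions of almost all completions of $K$. When $G$ has a generic extension, its base can be taken rational, and its specializations solve all Grunwald problems outside a finite set of primes. We give a short proof of the full theorem. It rests on one explicit radical extension, a counting argument in finite fields, and Hensel's lemma.
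\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{local dimension} $\ld_K(G)$ of a finite group $G$ over a number field $K$ is an arithmetic relative of essential dimension, introduced by K\"onig and Neftin \cite{KN}. It is the least $d$ such that finitely many $G$-extensions of fields of transcendence degree $d$ over $K$ yield, by specialization, all $G$-extensions of $K_\fp$ for almost all primes $\fp$. Here $G$-extensions are Galois \'etale algebras, not necessarily fields.

One may also prescribe several completions at once. A \emph{Grunwald problem} consists of $G$-extensions $B_\fp/K_\fp$ for $\fp$ in a finite set $S$, and a \emph{solution} is a $G$-extension $B/K$ with $B\otimes_K K_\fp\cong B_\fp$ for all $\fp\in S$. Asking that the specializations solve all Grunwald problems outside a fixed finite set of primes leads to the \emph{Hilbert--Grunwald dimension} $\hgd_K(G)$.

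D\`ebes and Ghazi \cite{DG} showed that any $K$-regular $G$-extension of $K(t)$ solves the unramified Grunwald problems outside a finite set. Once ramification is allowed, one parameter is not enough if $G$ has a noncyclic abelian subgroup; see \cite{KLN}, \cite[Theorem B.1]{KN}, and \cite{KN2} for further obstructions. K\"onig \cite{Koe} found that a second parameter can remove the obstruction, and K\"onig and Neftin then proved the following theorem \cite{KN}.

\begin{mainthm}
Let $K$ be a number field and $G$ a finite group. There are a $G$-extension of fields $E/F$, with $F$ finitely generated of transcendence degree $2$ over $K$, and a finite set $T$ of primes of $K$, with the following properties.
\begin{enumerate}
\item For $\fp\notin T$, all $G$-extensions of $K_\fp$ occur as specializations of $E/F$. In particular, $\ld_K(G)\le 2$.
\item If $G$ has a generic extension over $K$, one can arrange in addition that {\rm (a)}~$F=K(t,s)$ is purely transcendental, and {\rm (b)}~each Grunwald problem with $S\cap T=\emptyset$ is solved by a field which is a specialization of $E/F$ over $K$. In particular, $\hgd_K(G)\le 2$.
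\end{enumerate}
\end{mainthm}

The proof in \cite{KN}, the only earlier one known to us, sorts the tame local extensions by their inertia and decomposition groups. For each such pair of groups it builds a model over a completion of $K(t,s)$ by solving embedding problems, and it then specializes $s$ and $t$ in turn. This requires the specialization theorems of \cite{Beck,KLN}, a uniform description of their exceptional primes based on \cite{DR}, and a version of \cite{DG} for nonregular covers, which depends on the Lang--Weil bound.

The proof given here needs none of these ingredients. Its starting point is that, for $n=4|G|$ and $\fp\nmid n$, \emph{one} field splits all $G$-extensions of $K_\fp$: adjoin an $n$-th root of a uniformizer to an unramified extension of degree divisible by $n$. It is therefore enough to reach some field of this shape, without prescribing its Galois group. In Section \ref{sec:construction} we do so by specializing the splitting field of
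\[
\bigl((x^m-t)^n-1\bigr)\,(x^n-z),\qquad m=n^{n^2}.
\]
Since the unramified degree only has to be a multiple of $n$, a crude count replaces the Lang--Weil bound. Moreover, we give the two parameters algebraically independent values in $K_\fp$. A specialization is then just an embedding of fields, and Hensel's lemma is all that is needed to control it.

The outer steps of the argument are those of \cite[\S 4]{KN}. Finitely many models are combined by Saltman's approximation theorem \cite{Sal}, and parts (1) and (2b) are deduced from (2a). We include their proofs. The idea that one parameter governs Frobenius and the other inertia is also taken from \cite{Koe,KN}.

\section{Preparations}\label{sec:prep}

The lemmas of this section are standard.

\subsection{Notation and conventions}\label{sec:notation}
All fields other than residue fields of $p$-adic fields and their extensions have characteristic $0$. We write $G_L$ for the absolute Galois group of $L$, and $\mu_n$ for the $n$-th roots of unity. A \emph{$p$-adic field} is a finite extension $L$ of $\Q_p$, and $\cO_L$ is its valuation ring.

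Isomorphisms of $G$-extensions are required to be $G$-equivariant. Isomorphism classes of $G$-extensions of $L$ correspond to conjugacy classes of continuous homomorphisms $\psi:G_L\to G$, and base change corresponds to restriction. The extension is a field exactly when $\psi$ is onto. It is \emph{split} by $L'/L$ if $\psi$ is trivial on $G_{L'}$.

A $G$-extension $E$ of a finitely generated field $F/K$ is the generic fiber of a $G$-torsor $X\to Y$ over a smooth $K$-variety $Y$ with function field $F$. Its \emph{specializations} over $L\supseteq K$ are the fibers $X_y$, $y\in Y(L)$. Whichever model is chosen, a $K$-embedding $\iota:F\to L$ defines a point of $Y(L)$. Hence
\[
E_\iota:=E\otimes_{F,\iota}L
\]
is a specialization of $E/F$.

A \emph{generic extension} for $G$ over $K$ is a $G$-torsor over a principal open subset of some $\A^k_K$ such that, for each field $L\supseteq K$, each $G$-extension of $L$ is its fiber at an $L$-point. Symmetric groups have one, given by the splitting algebra of the general monic polynomial, because \'etale algebras over infinite fields are generated by one element.

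\subsection{Approximation}

\begin{lem}[Krasner]\label{lem:krasner}
Let $L$ be a complete discretely valued field and $X\to Y$ a $G$-torsor, with $Y$ open in $\A^k_L$. The isomorphism class of $X_y$ is a locally constant function of $y\in Y(L)$.
\end{lem}
\begin{proof}
Fix $y$, and consider the finite \'etale cover $Z=\Isom_G(X_y\times Y,X)$ of $Y$. The image of $Z(L)\to Y(L)$ is the set of $y'$ with $X_{y'}\cong X_y$. It is open by the implicit function theorem.
\end{proof}

\begin{lem}[{Saltman \cite[Theorem 5.8]{Sal}}]\label{lem:saltman}
Suppose $G$ has a generic extension over $K$. Let $F_j$ be the completions of a field $F\supseteq K$ at finitely many inequivalent discrete valuations, and let $E_j/F_j$ be $G$-extensions. Then there is a $G$-extension $E/F$ with $E\otimes_F F_j\cong E_j$ for all $j$.
\end{lem}
\begin{proof}
Write $E_j$ as the fiber of the generic extension at $y_j\in F_j^k$. By weak approximation, there are points $y\in F^k$ arbitrarily close to all the $y_j$. Take the fiber at such a point and apply Lemma \ref{lem:krasner}.
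\end{proof}

\subsection{Tame extensions}

\begin{lem}[Abhyankar]\label{lem:tame}
Let $L$ be a $p$-adic field with uniformizer $\pi$, let $n$ be a multiple of $|G|$ prime to $p$, and let $W/L$ be unramified of degree divisible by $n$. Then $W(\pi^{1/n})$ splits every $G$-extension of $L$.
\end{lem}
\begin{proof}
A homomorphism $\psi:G_L\to G$ kills wild inertia and all $n$-th powers. The field $L'=L(\pi^{1/n})$ is totally ramified of degree $n$. Its tame inertia group has index $n$ in the procyclic tame inertia group of $L$, and so consists of $n$-th powers. Thus $\psi|_{G_{L'}}$ factors through the unramified quotient $\widehat{\Z}$ of $G_{L'}$. The image of $G_{WL'}$ in this quotient lies in $n\widehat{\Z}$, so $\psi$ kills $G_{WL'}$.
\end{proof}

\subsection{From power series to $p$-adic fields}
The next lemma is the elementary part of the transfer principle of Ax and Kochen \cite{AK}.

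\begin{lem}\label{lem:hensel}
Let $M$ be a field and $N\subseteq M((z))$ a finite extension of $M(z)$. There is a finite set $\Sigma\subseteq M^\times$ with the following property. If an embedding $\iota$ of $M(z)$ into a $p$-adic field $L$ sends $z$ to a uniformizer and $\Sigma$ into $\cO_L^\times$, then $\iota$ extends to an embedding $N\to L$.
\end{lem}
\begin{proof}
Write $N=M(z)(w)$ with $w$ integral over $M[z]$. Then $w\in M[[z]]$, and its minimal polynomial $f$ lies in $M[z][x]$. Put $e=\ord_z f'(w)<\infty$, and choose $w_0\in M[z]$ with $w_0\equiv w \bmod z^{2e+1}$. Then
\[
f(w_0+x)=\sum_i b_ix^i,\qquad b_i\in M[z],\qquad \ord_z b_0>2e=2\ord_z b_1 .
\]
Let $\Sigma$ consist of the nonzero coefficients of the $b_i$. For $\iota$ as in the statement, $\iota(b_i)$ has valuation $\ord_z b_i$. By Hensel's lemma, $\iota(f)$ has a root in $L$.
\end{proof}

\section{A radical extension and its specializations}\label{sec:construction}

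\subsection{Construction}\label{sec:construct}
Fix a number field $K$ and indeterminates $t,z$. Put
\[
n=4|G|,\qquad m=n^{n^2},\qquad
P(t,x)=(x^m-t)^n-1=\prod_{\xi\in\mu_n}\bigl(x^m-(t+\xi)\bigr).
\]
Let $\Omega$ be the splitting field of $P$ over $K(t)$. It contains $\mu_n$, so $\widetilde\Omega:=\Omega(z^{1/n})$ is Galois over $K(t,z)$.

Consider the pairs $(M,A)$, where $K(t)\subseteq M\subseteq\Omega$ is an intermediate field and $A$ is a $G$-extension of $M(z)$ split by $\widetilde\Omega$. Such an $A$ is given by a homomorphism $\Gal(\widetilde\Omega/M(z))\to G$. Hence, up to isomorphism of $A$, the pairs form a finite list
\[
(M_j,A_j),\qquad j\in J .
\]

\subsection{Specialization}
We first show that $P$ produces enough unramified extensions. Radicals of $t+\xi$ are familiar from the classical construction of regular cyclic extensions \cite[\S 16.3]{FJ}. Bounding a subgroup from below by counting products of linear polynomials is a known device as well; see \cite{AKS,Vol}, and compare \cite{Dav}.

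\begin{lem}\label{lem:count}
Let $q$ be a prime power coprime to $n$. For at least $q/2-n$ elements $c\in\F_q$, the polynomial $P(c,x)$ is separable and its splitting field over $\F_q$ has degree divisible by $n$.
\end{lem}
\begin{proof}
Discard the at most $n$ elements $c$ with $-c\in\mu_n$. For the others, $P(c,x)$ is separable. Let $\zeta$ be a primitive $n$-th root of unity, and write $\F_q(\zeta)=\F_Q$, where $Q=q^d$ and $d\le n$. The splitting field of $P(c,x)$ contains $\zeta$, so it equals $\F_{Q^r}$ for some $r$. Call $c$ \emph{bad} if $n\nmid r$. It suffices to show that at most $q/2$ elements are bad.

Let $i$ be the index of $\langle c+\zeta\rangle$ in $\F_Q^\times$. Since $x^m-(c+\zeta)$ has $m$ distinct roots in $\F_{Q^r}$, the number $(Q^r-1)/m$ is an integer divisible by the order $(Q-1)/i$ of $c+\zeta$. For each prime $\ell\mid n$, this gives
\[
v_\ell(m)\le v_\ell(i)+v_\ell\Bigl(\frac{Q^r-1}{Q-1}\Bigr)=v_\ell(i)+v_\ell(r).
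\]
The equality is the usual lifting of the exponent, valid because $Q\equiv1\bmod n$ and $4\mid n$. If $c$ is bad, then $v_\ell(r)<v_\ell(n)$ for some $\ell\mid n$, and hence $v_\ell(i)\ge n^2$. Thus $c+\zeta$ lies in the subgroup $H_\ell$ of index $\ell^{n^2}$ in $\F_Q^\times$.

Fix $\ell$ for which this subgroup exists, and let $b$ be the number of $c\in\F_q$ with $c+\zeta\in H_\ell$. As $\zeta$ has degree $d$ over $\F_q$, a monic polynomial of degree $d$ over $\F_q$ is determined by its value at $\zeta$. Therefore the product $(c_1+\zeta)\cdots(c_d+\zeta)$ determines $c_1,\dots,c_d\in\F_q$ up to order, and
\[
b^d\le d!\,|H_\ell|\le n^dq^d\,2^{-n^2}\le(nq\,2^{-n})^d .
\]
So $b\le nq/2^n$. At most $n/2$ primes divide $n$, and $n^2\le2^n$ since $n\ge4$. Hence at most $q/2$ elements are bad.
\end{proof}

\begin{prop}\label{prop:main}
For each finite set $\Sigma\subseteq\Omega^\times$ there is a constant $p_0$ with the following property. Let $L\supseteq K$ be a $p$-adic field with $p>p_0$, and $B/L$ a $G$-extension. Then there are $j\in J$ and a $K$-embedding $\iota:M_j(z)\to L$ such that $(A_j)_\iota\cong B$, the element $\iota(z)$ is a uniformizer, and $\iota(\Sigma\cap M_j)\subseteq\cO_L^\times$.
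\end{prop}
\begin{proof}
Since $\Omega$ is algebraic over $\Q(t)$, there is a nonzero $h\in\Z[t]$ such that the elements of $\Sigma$ and their inverses are integral over $\Z[t,1/h]$. Choose $p_0\ge2(n+\deg h)$ so that $h$ is nonzero modulo every $p>p_0$.

The residue field of $L$ then contains an element $c$ which satisfies the conclusion of Lemma \ref{lem:count} and has $h(c)\ne0$. Choose a lift $t_0\in\cO_L$ of $c$ and a uniformizer $\pi$ which are algebraically independent over $K$. This is possible because $K$ is countable, while each choice is made from an uncountable set. Extend $t\mapsto t_0$, $z\mapsto\pi$ to a $K$-embedding $\widetilde\Omega\to\overline L$, and regard it as an inclusion.

Put $M=\Omega\cap L$ and $W=\Omega L$. As $\Z[t,1/h]\subseteq\cO_L$, we have $\Sigma\cap M\subseteq\cO_L^\times$. The field $W$ is the splitting field of $P(t_0,x)$ over $L$. By the choice of $c$, it is unramified of degree divisible by $n$. So $\widetilde\Omega L=W(\pi^{1/n})$ splits $B$, by Lemma \ref{lem:tame}. Furthermore,
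\[
[\widetilde\Omega L:L]=n\,[W:L]=n\,[\Omega:M]=[\widetilde\Omega:M(z)],
\]
so the injective restriction map $\Gal(\widetilde\Omega L/L)\to\Gal(\widetilde\Omega/M(z))$ is an isomorphism. The homomorphism $\Gal(\widetilde\Omega L/L)\to G$ defining $B$ therefore also defines a $G$-extension $A/M(z)$, split by $\widetilde\Omega$, with $A\otimes_{M(z)}L\cong B$. The pair $(M,A)$ is on our list, and we take for $\iota$ the inclusion $M(z)\subseteq L$.
\end{proof}

\begin{rem}
The case $\Sigma=\emptyset$ already gives $\ld_K(G)\le2$. The finitely many extensions $A_j/M_j(z)$ specialize to all $G$-extensions of $K_\fp$ whenever $\fp$ lies over a prime $p>8|G|$. This uses only Lemmas \ref{lem:tame} and \ref{lem:count}.
\end{rem}

\section{Proof of the main theorem}\label{sec:proof}

We shall find $E/F$ and a constant $p_0$ with the following property.
\begin{itemize}
\item[$(*)$] If $L\supseteq K$ is a $p$-adic field with $p>p_0$, then each $G$-extension of $L$ is isomorphic to $E_\iota$ for some $K$-embedding $\iota:F\to L$.
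\end{itemize}
By Section \ref{sec:notation}, this gives the specialization property in part (1), with $T$ the set of primes of $K$ lying over some $p\le p_0$.

\subsection{Proof of part (2a)}\label{sec:2a}
Suppose $G$ has a generic extension over $K$, and let $F=K(t,s)$. For $j\in J$, choose a primitive element $a_j$ of $M_j/K(t)$. After adding integers to the $a_j$, we may assume that their minimal polynomials $g_j\in K(t)[s]$ are distinct. Embed $F$ into $M_j(z)$ over $K(t)$ by
\[
s\mapsto a_j+z .
\]
The $z$-adic valuation restricts to the $g_j$-adic valuation of $F$. Both have residue field $M_j$, and $g_j(a_j+z)=g_j'(a_j)z+\cdots$ is a uniformizer for both. Thus $M_j((z))$ is the completion of $F$ at $g_j$.

Lemma \ref{lem:saltman} gives a $G$-extension $E/F$ such that, for every $j$, the extensions $E\otimes_FM_j(z)$ and $A_j$ become isomorphic over $M_j((z))$. The scheme of isomorphisms between them is finite over $M_j(z)$. So they are already isomorphic over a finite extension $N_j\subseteq M_j((z))$ of $M_j(z)$. Let $\Sigma_j\subseteq M_j^\times$ be the set attached to $N_j$ by Lemma \ref{lem:hensel}, and let $p_0$ be the constant attached to $\Sigma=\bigcup_j\Sigma_j$ by Proposition \ref{prop:main}.

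Given a $G$-extension $B$ of a field $L$ as in $(*)$, take $j$ and $\iota:M_j(z)\to L$ from that proposition. By Lemma \ref{lem:hensel}, $\iota$ extends to $N_j$. Base change along this extension gives
\[
E_{\iota|_F}\cong(A_j)_\iota\cong B,
\]
which proves $(*)$.

It remains to see that $E$ is a field. We show more, namely that $E\otimes_KK'$ is a field for every finite extension $K'/K$. Let $L$ be a completion of $K'$ at a prime over some $p>p_0$. For $g\in G$, apply $(*)$ to the unramified homomorphism $G_L\to G$ sending Frobenius to $g$. The resulting embedding $F\to L$ extends to $K'(t,s)=F\otimes_KK'$. Hence the image of the homomorphism $G_{K'(t,s)}\to G$ defining $E\otimes_KK'$ contains a conjugate of $g$. By Jordan's theorem, a subgroup meeting every conjugacy class is all of $G$. \qed

\subsection{Proof of part (1)}
Let $G$ be arbitrary. Embed it into a symmetric group $\Gamma$, let $E/K(t,s)$ and $p_0$ be given by Section \ref{sec:2a} for $\Gamma$, and put $F=E^G$. We check $(*)$ for the $G$-extension $E/F$.

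Let $\psi:G_L\to G$ be a homomorphism. By $(*)$ for $\Gamma$, there are a $K$-embedding $\iota:E\to\overline L$ and a $\Gamma$-conjugate $\psi'$ of $\psi$ such that
\[
\sigma\circ\iota=\iota\circ\psi'(\sigma)\qquad\text{for all }\sigma\in G_L .
\]
Replacing $\iota$ by $\iota\circ\gamma$ for a suitable $\gamma\in\Gamma$, we may assume $\psi'=\psi$. Then $G_L$ fixes $\iota(F)$, so $\iota(F)\subseteq L$. The displayed formula now says that $E_{\iota|_F}$ is the $G$-extension defined by $\psi$. \qed

\subsection{Proof of part (2b)}\label{sec:2b}
Let $E/K(t,s)$ be as in Section \ref{sec:2a}, and choose a model $X\to Y$ with $Y$ open in $\A^2_K$. Let $(B_\fp)_{\fp\in S}$ be a Grunwald problem with $S\cap T=\emptyset$. For each $g\in G$, add to $S$ a new prime outside $T$, and prescribe there the unramified $G$-extension with Frobenius $g$.

By $(*)$, each $B_\fp$ is the fiber at some point $y_\fp\in Y(K_\fp)$. Weak approximation and Lemma \ref{lem:krasner} give $y\in Y(K)$ with $X_y\otimes_KK_\fp\cong B_\fp$ for all $\fp\in S$. Because of the added primes, the image of the homomorphism $G_K\to G$ defining $X_y$ meets every conjugacy class. It is therefore all of $G$, and the solution $X_y$ is a field. \qed

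\subsection{Further consequences}
The proof yields two additions to the main theorem. First, $K$ is algebraically closed in $E$, by the end of Section \ref{sec:2a}. Second, $(*)$ and Section \ref{sec:2b} show that the conclusions of the theorem hold for the same $E/F$ over every finite extension $K'/K$, as in \cite[Corollary 4.6]{KN}. The exceptional primes are now those of residue characteristic at most $p_0$, a bound independent of $K'$.

\end{document}
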